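\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}

\begin{document}

\title[Size of Lipschitz images of low rank]{Size of Lipschitz images of low rank\\ via multiscale estimates on minors}
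\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the image of a Lipschitz map $f:[0,1]^m\to\RR^n$ can be when its derivative has rank at most $k$, where $1\leq k<m$. Classical theorems show that the image is $\Haus^m$ null, and they do not distinguish between different values of $k$. We prove that the rank becomes visible on the finer scale of gauge functions. If $h(r)/r^m$ is nonincreasing, then the Hausdorff measure $\Haus^h$ vanishes on all such images if and only if $\int_0^1 (r^m/h(r))^{k/m}\,dr/r=\infty$. For $h(r)=r^m\log^p(1/r)$, this means $p\leq m/k$. The extremal maps can be taken to be $C^1$. The same criterion governs the Lipschitz images of the $m$-cube that have topological dimension at most $k$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\thepart}{\Roman{part}}

\section{Introduction}

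In 1942, Sard \cite{Sard} proved that the critical values of a sufficiently smooth map form a set of measure zero. The following refinement relates the size of the image to the smoothness of the map and to the rank of its derivative. We write $\Haus^s$ for $s$-dimensional Hausdorff measure.

\begin{theorem}[{\cite[Theorem 3.4.3]{Federer}}]\label{t:federer}
Let $0\leq k<m$ and $q\geq 1$ be integers. If $f:\RR^m\to\RR^n$ is of class $C^q$, then the image of $\{x:\rank Df(x)\leq k\}$ has $\Haus^{k+(m-k)/q}$ measure zero.
\end{theorem}

When $q=1$, the rank drops out of the conclusion, which says only that the image is $\Haus^m$ null. The same is true for Lipschitz maps, by the area formula. One might hope to say more about maps whose rank is small throughout the domain.

\begin{definition}[maps of low rank]
A Lipschitz map $f$ from $[0,1]^m$ or $\RR^m$ to $\RR^n$ has \emph{rank at most $k$} if $\rank Df(x)\leq k$ at almost every $x$.
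\end{definition}

An example of Kaufman shows that the image of such a map need not be $k$-dimensional.

\begin{theorem}[\cite{Kaufman}]
There exists a $C^1$ map of $[0,1]^3$ onto $[0,1]^2$ whose derivative has rank at most $1$ at every point.
\end{theorem}

The size of the images of singular maps was studied further by Bates \cite{Bates}. Quantitative forms of Sard's theorem were developed by Yomdin \cite{Yomdin} for smooth maps, and by Azzam and Schul \cite{AS} and David and Schul \cite{DS} for Lipschitz maps. A related line of work asks which sets lie in a Lipschitz image of $\RR^m$, with no restriction on the rank. Balka and Keleti \cite{BK} proved that every compact set of upper box dimension less than $m$ does. Badger and Schul \cite{BS} gave a summability criterion which applies to certain sets of dimension exactly $m$, and which shows that logarithmic factors matter.

\begin{example}[{\cite[\S1]{BS}}]\label{ex:cantor}
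For $\alpha\geq 1$, let $E_\alpha\subseteq\RR^3$ be the Cantor set whose $j$th generation consists of $9^j$ cubes of side length $j^{-\alpha}3^{-j}$, placed at the corners and centers of their parents. If $\alpha>1$, then $E_\alpha$ is contained in a Lipschitz image of $[0,1]^2$. By an unpublished argument of Alberti and Cs\"ornyei, reported in \cite{BS}, the set $E_1$ is not.
\end{example}

To measure such sets, we use gauge functions.

\begin{definition}[gauges]
An \emph{$m$-gauge} is a continuous, nondecreasing function $h:(0,\infty)\to(0,\infty)$ such that $h(0+)=0$ and $h(r)/r^m$ is nonincreasing. The associated Hausdorff measure is
$$\Haus^h(E):=\lim_{\delta\downarrow0}\ \inf\left\{\sum_i h(\diam E_i):E\subseteq\bigcup_iE_i,\ \diam E_i\leq\delta\right\}.$$
\end{definition}

\begin{problem}[image size problem]\label{p:size}
Let $1\leq k<m$. For which $m$-gauges $h$ does $\Haus^h$ vanish on the image of every Lipschitz map $f:[0,1]^m\to\RR^n$ of rank at most $k$?
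\end{problem}

The case $k=1$ is special, because of the following structure theorem of Esmayli and Haj{\l}asz, which builds on work of Wenger and Young \cite{WY}.

\begin{theorem}[{\cite[Theorem 1.9]{EH}}]\label{t:tree}
If a Lipschitz map $f:[0,1]^m\to\RR^n$ has rank at most $1$, then there exist a metric tree $T$ and Lipschitz maps $p:[0,1]^m\to T$ and $\phi:T\to\RR^n$ such that $f=\phi\circ p$.
\end{theorem}

No comparable description is available when $k\geq2$. To our knowledge, Problem \ref{p:size} has not been solved in the literature for any value of $k$, and it was not known whether the answer depends on $k$.

\subsection{Main results and organization of the paper}

We solve Problem \ref{p:size} for all $k$ and $m$. The answer is a Dini condition whose exponent is the ratio $k/m$.

\begin{maintheorem}[Images of low rank are small]\label{thm:A}
Let $1\leq k<m$ be integers and let $h$ be an $m$-gauge such that
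\begin{equation}\label{e:dini}
\int_0^1\left(\frac{r^m}{h(r)}\right)^{k/m}\frac{dr}{r}=\infty.
\end{equation}
Then $\Haus^h(f([0,1]^m))=0$ for every $n$ and every Lipschitz map $f:[0,1]^m\to\RR^n$ of rank at most $k$.
\end{maintheorem}

\begin{maintheorem}[Sharpness]\label{thm:B}
Let $1\leq k<m$ be integers and let $h$ be an $m$-gauge for which \eqref{e:dini} fails. Then there exists a $C^1$ map $f:\RR^m\to\RR^m$, supported in $[0,1]^m$, such that $\rank Df\leq k$ at every point, $f([0,1]^m)$ has topological dimension at most $k$, and $\Haus^h(f([0,1]^m))>0$.
\end{maintheorem}

\begin{example}[logarithmic gauges]
If $h(r)=r^m\log^p(1/r)$ for small $r$, then \eqref{e:dini} holds exactly when $p\leq m/k$. For instance, the image of a Lipschitz map $\RR^3\to\RR^3$ with vanishing Jacobian is null for the gauge $r^3\log^{3/2}(1/r)$, and $3/2$ cannot be replaced by a larger number. Choosing $m/k<p\leq m/(k-1)$, we also see that for $2\leq k<m$ there is a $C^1$ map of rank at most $k$ whose image cannot be covered by the images of countably many Lipschitz maps of $[0,1]^m$ of rank at most $k-1$.
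\end{example}

A Lipschitz map into a set of topological dimension at most $k$ has rank at most $k$ (see Lemma \ref{l:top}). Thus, Theorems \ref{thm:A} and \ref{thm:B} have the following consequence, in which derivatives do not appear.

\begin{maincor}
Let $1\leq k<m\leq n$ and let $h$ be an $m$-gauge. Then $\Haus^h$ vanishes on every Lipschitz image of $[0,1]^m$ in $\RR^n$ of topological dimension at most $k$ if and only if \eqref{e:dini} holds.
\end{maincor}

\begin{remark}
For $k\geq2$, our proof of Theorem \ref{thm:A} uses the Euclidean structure of the target. We do not know whether the theorem holds for maps into arbitrary metric spaces.
\end{remark}

Here is an informal explanation of the exponent. Suppose that, at some scale, a map of rank at most $k$ resembles a similarity of small ratio $\theta$ on most of a cube. For topological reasons, it must leave the similarity along a set of codimension $k$. If the map is $1$-Lipschitz, then this detour occupies a proportion $\theta^k$ of the volume, and the proportions belonging to different scales should have a finite sum. The main work lies in treating maps that stretch different directions by very different amounts, or that resemble no affine map at the required precision.

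The paper has two parts. In Part I (\S\S2--5), we prove a covering estimate for maps of low rank on a single cube (Proposition \ref{p:local}). In Part II (\S\S6--7), we sum this estimate over scales to obtain Theorem \ref{thm:A}, and we construct the maps in Theorem \ref{thm:B}. Several general ideas are borrowed. The use of orthogonality to find scales at which a Lipschitz map is nearly affine is familiar from the work of Jones \cite{Jones}. Berdnikov, Guth, and Manin \cite{BGM} compared wedge products with their low frequency parts in order to gain powers of a logarithm in degree estimates, and Lemma \ref{l:smooth} makes a comparison of the same kind. The summation of entropy over scales in \S6 is in the spirit of Hochman and Shmerkin \cite{HS}. The nesting of cubes in \S7 follows Kaufman \cite{Kaufman}.

\part{Estimates on a single cube}

In this part of the paper, we fix integers $2\leq k<m\leq n$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$ for a constant $C$ depending only on $m$ and $n$. For a matrix $A$, let $|A|$ be its Hilbert--Schmidt norm and let $\Lambda^pA$ be the list of its $p\times p$ minors. For a set $G\subseteq\RR^m$, let $|G|$ be its Lebesgue measure. We put $Q:=[0,1]^m$, and we let $\EE_b$ denote the operator that averages a function over each dyadic cube of side length $2^{-b}$.

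\section{Cancellation of minors}

Given Lipschitz functions $u_1,\dots,u_p$ on $\RR^m$ and distinct coordinates $x_{l_1},\dots,x_{l_{p+1}}$, the associated \emph{cofactor field} is the bounded vector field $V$ defined by
$$V\cdot\nabla\varphi=\det\frac{\partial(u_1,\dots,u_p,\varphi)}{\partial(x_{l_1},\dots,x_{l_{p+1}})}.$$
Each component of $V$ is either zero or, up to sign, a $p\times p$ minor of $Du$. The component in the direction of $x_{l_{p+1}}$ is $\det\partial(u_1,\dots,u_p)/\partial(x_{l_1},\dots,x_{l_p})$. It is classical that $V$ is divergence free (see \cite[\S8.1.4]{Evans} and mollify); that is,
\begin{equation}\label{e:div}
\int V\cdot\nabla\varphi=0\quad\text{for every compactly supported Lipschitz function }\varphi.
\end{equation}
If $u_1,\dots,u_p$ are among the components of a Lipschitz map $u$, then
\begin{equation}\label{e:DuV}
|Du\,V|\lesssim|\Lambda^{p+1}Du|\quad\text{almost everywhere}.
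\end{equation}
Finally, if $u,v:\RR^m\to\RR^n$ are $1$-Lipschitz and $\zeta$ is a compactly supported Lipschitz function, then
\begin{equation}\label{e:weak}
\left|\int\zeta\,(\Lambda^pDu-\Lambda^pDv)\right|\lesssim\|u-v\|_\infty\int|\nabla\zeta|.
\end{equation}
To see this, exchange the components of $u$ for those of $v$ one at a time. Each exchange alters the integral by a term $\int\zeta\,V\cdot\nabla(u_i-v_i)$, which equals $-\int(u_i-v_i)\,V\cdot\nabla\zeta$ by \eqref{e:div}.

The next lemma says that the fibers of a map of low rank that do not reach the boundary of a cube contribute nothing to the mean of its minors.

\begin{lemma}\label{l:fibers}
Let $f:\RR^m\to\RR^n$ be a $1$-Lipschitz map of rank at most $k$. For every cube $P$,
$$\left|\int_P\Lambda^kDf\right|\lesssim\left|P\cap f^{-1}(f(\partial P))\right|.$$
\end{lemma}

\begin{proof}
Since $k<m$, any given $k\times k$ minor of $Df$ is a component $V_l$ of a cofactor field $V$ of $k$ components of $f$. By \eqref{e:DuV}, we have $Df\,V=0$ almost everywhere. Let $\psi$ be a smooth function with compact support in $\RR^n\setminus f(\partial P)$. The function $x_l\,\psi(f(x))$ vanishes near $\partial P$, so \eqref{e:div} gives
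$$0=\int_PV\cdot\nabla\big(x_l\,\psi(f)\big)=\int_P\psi(f)\,V_l.$$
Letting $\psi$ increase to the indicator function of $\RR^n\setminus f(\partial P)$, we find that $V_l$ has integral zero over $P\setminus f^{-1}(f(\partial P))$. The lemma follows, because $|V_l|\leq1$.
\end{proof}

\section{Covering the image of a cube at a quiet scale}\label{s:local}

Let $\Sigma_b$ be the union of the boundaries of the dyadic subcubes of $Q$ of side length $2^{-b}$, and define
$$Z_b(f):=Q\cap f^{-1}(f(\Sigma_b)).$$
These compact sets increase with $b$. The following proposition is the main result of Part I.

\begin{proposition}[local covering]\label{p:local}
There exist $\delta_0,\kappa\in(0,1)$, depending only on $m$ and $n$, with the following property. Let $f:\RR^m\to\RR^n$ be a $1$-Lipschitz map of rank at most $k$, let $0<\delta<\delta_0$, and let $b$ be an integer with $2^{-b}\leq\delta^{3(m+2)}$. If
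\begin{equation}\label{e:quiet}
\int_Q\left(|\EE_bDf|^{3/2}-|\EE_0Df|^{3/2}\right)+|Z_b(f)|\leq\delta^k\log(1/\delta),
\end{equation}
then there exist a set $G\subseteq Q$ with $|G|\geq\kappa$ and a radius $r\geq2^{-b}$ such that $f(G)$ is covered by $N$ balls of radius $r$, where $Nr^m\lesssim\delta^m$.
\end{proposition}

Until the end of Part I, we assume the hypotheses of the proposition and take $\delta_0$ as small as necessary. Put
$$L:=\log(1/\delta),\qquad\eta:=\delta^kL,\qquad t:=2^{-b/3}\leq\delta^{k+3},\qquad A:=\int_QDf.$$
Let $1\geq\sigma_1\geq\dots\geq\sigma_m$ be the singular values of $A$, and let $\pi_j:=\sigma_1\cdots\sigma_j$. Fix a smooth probability density $\varphi$ supported in the unit ball, write $\varphi_s(x)=s^{-m}\varphi(x/s)$, and set
$$g:=\varphi_t*f.$$
Then $g$ is smooth and $1$-Lipschitz, and $\|f-g\|_\infty\leq t$. We say that $g$ \emph{admits a cover of size $v$} if there exist $G\subseteq Q$ with $|G|\gtrsim1$ and $r\geq t$ such that $g(G)$ is covered by $N$ balls of radius $r$, where $Nr^m\lesssim v$. The doubled balls then cover $f(G)$. Thus, it suffices to prove that $g$ admits a cover of size $\delta^m$.

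\begin{lemma}\label{l:smooth}
We have
\begin{equation}\label{e:L2}
\int_Q|Dg-A|^2\lesssim\eta\qquad\text{and}\qquad\int_Q|\Lambda^kDg|\lesssim\eta.
\end{equation}
If $\sigma_1\leq\delta L^{2k}$, then in addition
\begin{equation}\label{e:L1}
\int_Q|Dg-A|\lesssim\delta^{6/5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta:=|\EE_bDf-A|$. The Hessian of $X\mapsto|X|^{3/2}$ is at least $\frac34|X|^{-1/2}$ times the identity, and $\EE_bDf$ has mean $A$ on $Q$. Hence \eqref{e:quiet} implies
$$\int_Q\Delta^2(|A|+\Delta)^{-1/2}\lesssim\eta.$$
In particular, $\int_Q\Delta^2\lesssim\eta$. Splitting $Q$ according to whether $\Delta\leq\lambda$, we also obtain
$$\int_Q\Delta\lesssim\lambda+\eta\,\lambda^{-1}(|A|+\lambda)^{1/2}\quad\text{for all }\lambda>0.$$
If $\sigma_1\leq\delta L^{2k}$ and $\lambda=\delta^{6/5}$, then the last term is $O(\delta^{13/10}L^{k+1})$, because $k\geq2$. In that case, $\int_Q\Delta\lesssim\delta^{6/5}$.

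For a bounded function $u$ and $s\geq2^{-b}=t^3$, we have
\begin{equation}\label{e:moll}
\|\varphi_s*u-\varphi_s*\EE_bu\|_\infty\lesssim t^3s^{-1}\|u\|_\infty.
\end{equation}
Let $\hat g:=\varphi_{t^2}*f$. The points of $Q$ within distance $t$ of $\partial Q$ have measure $O(t)$. At the remaining points, we apply \eqref{e:moll} to $Df$ and use Jensen's inequality. This yields
$$\int_Q|Dg-A|^q+\int_Q|D\hat g-A|^q\lesssim\int_Q\Delta^q+t\qquad(q=1,2),$$
which proves \eqref{e:L1} and the first half of \eqref{e:L2}.

For the second half, note that $\|f-\hat g\|_\infty\leq t^2$. By \eqref{e:weak},
$$Dg=\varphi_t*D\hat g+O(t)\qquad\text{and}\qquad\varphi_t*\Lambda^kD\hat g=\varphi_t*\Lambda^kDf+O(t).$$
Expand the polynomial $\Lambda^k$ about the mean value $(\varphi_t*D\hat g)(x)$. The linear term averages to zero, and the variance of $D\hat g$ is at most its second moment about $A$. Thus,
$$\left|\Lambda^k(\varphi_t*D\hat g)-\varphi_t*\Lambda^kD\hat g\right|\lesssim\varphi_t*|D\hat g-A|^2.$$
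Moreover, $|\EE_b\Lambda^kDf|\lesssim\EE_b\mathbf 1_{Z_b(f)}$ on $Q$ by Lemma \ref{l:fibers}. Using \eqref{e:moll} once more, we conclude that
$$|\Lambda^kDg|\lesssim\varphi_t*\EE_b\mathbf 1_{Z_b(f)}+\varphi_t*|D\hat g-A|^2+t$$
at all points of $Q$ at distance more than $t$ from $\partial Q$. Now integrate.
\end{proof}

\begin{lemma}[affine covers]\label{l:affine}
If $t\leq\lambda\leq1$ and $\int_Q|Dg-A|\lesssim\lambda$, then $g$ admits a cover of size $\prod_{i=1}^m\max\{\sigma_i,\lambda\}$.
\end{lemma}

\begin{proof}
By the Poincar\'e and Chebyshev inequalities, $g$ is within $O(\lambda)$ of an affine map with linear part $A$ on half of $Q$. The image of $Q$ under the affine map lies in a box with side lengths $O(\sigma_i)$, which is covered by $O(\prod_i\max\{\sigma_i/\lambda,1\})$ balls of radius $\lambda$.
\end{proof}

We need two further estimates, whose proofs occupy \S\ref{s:slices} and \S\ref{s:detours}. The first produces a cover by balls that may be much smaller than the distance from $g$ to an affine map. The second removes the factor $L$ from $\eta$ when the singular values are comparable.

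\begin{lemma}[slices]\label{l:slices}
If $\sigma_{k-1}\geq L\sqrt\eta$ and $\rho:=L\eta/\pi_{k-1}\leq\sigma_{k-1}$, then $g$ admits a cover of size $\pi_{k-1}\rho^{m-k+1}$.
\end{lemma}

\begin{lemma}[detours]\label{l:detours}
If $\sigma_1\leq\delta L^{2k}$ and $\sigma_{k+1}\geq\delta^{21/20}$, then $\pi_k\lesssim\delta^k\log(2\alpha)$, where $\alpha:=\sigma_1/\sigma_{k+1}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:local}]
There are three cases.

\emph{Case 1.} Suppose that $\sigma_1\leq\delta L^{2k}$. By \eqref{e:L1}, Lemma \ref{l:affine} applies with $\lambda=\delta^{6/5}$. If $\sigma_{k+1}<\delta^{21/20}$, then the resulting cover has size at most $(\delta L^{2k})^{m-1}\delta^{21/20}\leq\delta^m$. Otherwise, it has size at most $\pi_k\sigma_{k+1}^{m-k}$. Since $\alpha\sigma_{k+1}^k\leq\pi_k$, Lemma \ref{l:detours} gives
$$\pi_k\sigma_{k+1}^{m-k}\leq\pi_k^{m/k}\alpha^{-(m-k)/k}\lesssim\delta^m(\log2\alpha)^{m/k}\alpha^{-(m-k)/k}\lesssim\delta^m.$$

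\emph{Case 2.} Suppose that $\sigma_1>\delta L^{2k}$ and $\sigma_{k-1}<L\sqrt\eta$. These inequalities are incompatible when $k=2$, so $k\geq3$. Lemma \ref{l:affine} with $\lambda=\sqrt\eta$ gives a cover of size $(L\sqrt\eta)^{m-k+2}$. This is at most $\delta^m$, because
$$k(m-k+2)-2m=(k-2)(m-k)>0.$$

\emph{Case 3.} Suppose that $\sigma_1>\delta L^{2k}$ and $\sigma_{k-1}\geq L\sqrt\eta$. Let $\rho:=\min\{L\eta/\pi_{k-1},\sigma_{k-1}\}$. Then $g$ admits a cover of size $\pi_{k-1}\rho^{m-k+1}$. Indeed, this follows from Lemma \ref{l:affine} with $\lambda=\sqrt\eta$ if $\rho=\sigma_{k-1}$, and from Lemma \ref{l:slices} otherwise. By the definition of $\rho$,
$$\sigma_1\rho^{k-1}\leq\pi_{k-1}\rho\leq\delta^kL^2.$$
Hence $\rho\leq\delta L^{-2}$, and $\pi_{k-1}\rho^{m-k+1}\leq\delta^kL^2(\delta L^{-2})^{m-k}\leq\delta^m$.
\end{proof}

We close this section with conventions for the two remaining proofs. The estimates in Lemma \ref{l:smooth} are invariant under isometries of $\RR^m$ and $\RR^n$. We may therefore choose coordinates in which $Q$ is centered at the origin and $Ae_i=\sigma_ie_i$ for $1\leq i\leq m$. In these coordinates, $Q$ contains $[-a,a]^m$, where $a:=1/(2\sqrt m)$. When $\sigma_j>0$, define
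$$\omega_j:=\frac{|Dg-A|}{\sigma_j}+\frac{|Dg-A|^2}{\pi_j}.$$

\begin{remark}\label{r:minors}
Consider a matrix with $j$ rows whose $i$th row has norm $O(|Dg-A|/\sigma_i)$. Each of its minors of positive order is $O(\omega_j)$, because $|Dg-A|\lesssim1$ and every $\sigma_i$ is at most $1$.
\end{remark}

\section{Proof of Lemma \ref{l:slices} (slices)}\label{s:slices}

We show that parallel $(k-1)$-dimensional slices of the domain have nearly the same image at resolution $\rho$, and then we cover the image of one slice. Write points of $[-a,a]^m$ as $(y,z)\in Y\times W$, where $Y=[-a,a]^{k-1}$, $W=[-a,a]^d$, and $d=m-k+1\geq2$. Fix a smooth probability density $\chi$ with compact support in the interior of $Y$. Define
$$\gamma(z):=\int_Y\left(\frac{|\Lambda^kDg|}{\pi_{k-1}\rho}+\omega_{k-1}\right)(y,z)\,dy.$$
By \eqref{e:L2} and the hypotheses of the lemma,
$$\int_W\gamma\lesssim\frac{\eta}{\pi_{k-1}\rho}+\frac{\sqrt\eta}{\sigma_{k-1}}+\frac{\eta}{\pi_{k-1}}\lesssim\frac1L.$$
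Thus, we can fix $z_0\in W$ such that
\begin{equation}\label{e:z0}
\gamma(z_0)+\int_W\frac{\gamma(z)}{|z-z_0|^{d-1}}\,dz\lesssim\frac1L.
\end{equation}

\medskip\noindent\textsc{Step 1.} Let $\psi:\RR^n\to[0,1]$ be any $(1/\rho)$-Lipschitz function. Put $u_i:=g_i/\sigma_i$ for $1\leq i\leq k-1$, let $J:=\det(\partial u/\partial y)$, and define
$$U(z):=\int_Y\chi\,\psi(g)\,dy\qquad\text{and}\qquad\widetilde U(z):=\int_Y\chi\,\psi(g)\,J\,dy.$$
Fix $1\leq l\leq d$ and let $V$ be the cofactor field of $u_1,\dots,u_{k-1}$ in the variables $(y,z_l)$. Its $z_l$ component is $J$. By Remark \ref{r:minors}, $V$ differs from the unit vector in the direction of $z_l$ by $O(\omega_{k-1})$. In particular, $|U-\widetilde U|\lesssim\gamma$ and $|V\cdot\nabla\chi|\lesssim\omega_{k-1}$. Also, $|Dg\,V|\lesssim|\Lambda^kDg|/\pi_{k-1}$ by \eqref{e:DuV}. Since $V$ is divergence free,
$$\left|\frac{\partial\widetilde U}{\partial z_l}(z)\right|=\left|\int_YV\cdot\nabla\big(\chi\,\psi(g)\big)\,dy\right|\lesssim\gamma(z)\quad\text{for almost every }z\in W.$$
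The value $\widetilde U(z_0)$ differs from the mean of $\widetilde U$ by $O(\int_W|\nabla\widetilde U(z)|\,|z-z_0|^{1-d}\,dz)$; see \cite[Lemma 7.16]{GT}. Therefore, by \eqref{e:z0},
\begin{equation}\label{e:compare}
\left|U(z_0)-\frac1{|W|}\int_WU\right|\lesssim\frac1L.
\end{equation}
Note that $z_0$ does not depend on $\psi$.

\medskip\noindent\textsc{Step 2.} Because $\rho\leq\sigma_{k-1}$, we can divide $Y$ into $O(\pi_{k-1}/\rho^{k-1})$ boxes $R$ whose $i$th side has length $O(\rho/\sigma_i)$. Each box has diameter $O(\rho/\sigma_{k-1})$, and its image under $A$ has diameter $O(\rho)$. Let $X\subseteq\RR^n$ be the set of the mean values of $g(\cdot,z_0)$ over the boxes. Applying the Poincar\'e inequality to $y\mapsto g(y,z_0)-A(y,0)$ on each box, we obtain
$$\int_Y\dist(g(y,z_0),X)\,dy\lesssim\rho+\frac{\rho}{\sigma_{k-1}}\int_Y|Dg-A|(y,z_0)\,dy\lesssim\rho,$$
where the last step uses \eqref{e:z0}. Choose $1\leq C_1\lesssim1$ with $\int_Y\chi\dist(g(y,z_0),X)\,dy\leq C_1\rho$, and take
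$$\psi:=\max\left\{0,\ 1-\frac{\dist(\cdot,X)}{2C_1\rho}\right\}.$$
Then $U(z_0)\geq1/2$. By \eqref{e:compare}, the mean of $U$ is at least $1/4$. Hence the set of points of $Q$ that $g$ maps to within $2C_1\rho$ of $X$ has measure $\gtrsim1$. Since $\rho\geq\eta\geq t$, this is a cover of size $\pi_{k-1}\rho^{m-k+1}$. \qed

\section{Proof of Lemma \ref{l:detours} (detours)}\label{s:detours}

We may assume that $\pi_k\geq\delta^k$. By \eqref{e:L2} and \eqref{e:L1},
\begin{equation}\label{e:omega}
\int_Q\omega_k\lesssim\delta^{3/20}+\frac{\eta}{\pi_k}\lesssim L.
\end{equation}
For $1\leq i\leq k+1$, define
$$H_i:=g_i-\sigma_ix_i-c_i\qquad\text{and}\qquad v_i:=H_i/\sigma_i,$$
where the constant $c_i$ is chosen so that $H_i$ has mean zero on $Q$. Then $\int_Q|H|\lesssim\delta^{6/5}$ by \eqref{e:L1} and the Poincar\'e inequality. For $\delta^{1/10}\leq s\leq\delta^{1/20}$, consider the sets
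$$I_s:=\{x\in Q:|H|\leq\sigma_{k+1}s\}\qquad\text{and}\qquad S_s:=\{x\in Q:\sigma_{k+1}s<|H|\leq2\sigma_1s\}.$$
Note that $|v|\leq s$ on $I_s$, that $|v|>2s$ on $Q\setminus(I_s\cup S_s)$, and that $|Q\setminus I_s|\lesssim\delta^{1/20}$. We claim that
\begin{equation}\label{e:shell}
\int_{S_s}\omega_k\gtrsim1.
\end{equation}
Fix a smooth probability density $\chi$ supported in $[-a,a]^m$. Let $V$ be the cofactor field of $g_1/\sigma_1,\dots,g_k/\sigma_k$ in the variables $x_1,\dots,x_{k+1}$. By Remark \ref{r:minors}, $|V|\lesssim1+\omega_k$. To prove the claim, we compute $\int_{I_s}\chi V_{k+1}$ in two ways. Below, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in $f$ and $s$.

\medskip\noindent\textsc{Step 1.} We first use the rank condition. Choose a smooth function $\Psi:\RR^{k+1}\to\RR$ such that $\Psi(\xi)=\xi_{k+1}$ for $|\xi|\leq s$ and $\Psi(\xi)=0$ for $|\xi|\geq2s$, with $|\Psi|\lesssim s$, $|\nabla\Psi|\lesssim1$, and $|\nabla^2\Psi|\lesssim1/s$. Let $v^f$ and $V^f$ be defined like $v$ and $V$, with $f$ in place of $g$ and with the same constants $c_i$. Since $f$ has rank at most $k$, we have $Df\,V^f=0$. Hence $V^f\cdot\nabla v^f_i=-V^f_i$ almost everywhere, for $1\leq i\leq k+1$. Applying \eqref{e:div} to the function $\chi\,\Psi(v^f)$, we get
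$$\int V^f\cdot\Big(\Psi(v^f)\nabla\chi-\chi\,(\nabla\Psi)(v^f)\Big)=0.$$
We now pass from $f$ to $g$. Since $1/(s\sigma_{k+1})\leq\delta^{-2}$ and $1/\pi_k\leq\delta^{-k}$, replacing $v^f$ with $v$ changes the integral by $O(t\delta^{-k-2})$. The expression in parentheses is then $O(\delta^{-2})$-Lipschitz. By \eqref{e:weak}, replacing $V^f$ with $V$ changes the integral by another $O(t\delta^{-k-2})$. Recall that $t\leq\delta^{k+3}$. Together with \eqref{e:omega}, this gives
$$\left|\int\chi\,V\cdot(\nabla\Psi)(v)\right|\lesssim sL+\delta=o(1).$$
The vector $(\nabla\Psi)(v)$ equals $e_{k+1}$ on $I_s$ and vanishes on $Q\setminus(I_s\cup S_s)$. Therefore,
\begin{equation}\label{e:first}
\int_{I_s}\chi\,V_{k+1}=O\left(\int_{S_s}\omega_k\right)+o(1).
\end{equation}

\medskip\noindent\textsc{Step 2.} Next, we truncate $H$. Choose a smooth, $O(1)$-Lipschitz map $\Theta:\RR^{k+1}\to\RR^{k+1}$ such that $\Theta(\xi)=\xi$ for $|\xi|\leq\sigma_{k+1}s$ and $\Theta(\xi)=0$ for $|\xi|\geq2\sigma_{k+1}s$. For $1\leq i\leq k$, put $\tilde v_i:=\Theta_i(H)/\sigma_i$. Then $|\tilde v_i|\lesssim s$ and $|\nabla\tilde v_i|\lesssim|Dg-A|/\sigma_i$. The determinant
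$$\widetilde J:=\det\frac{\partial(x_1+\tilde v_1,\dots,x_k+\tilde v_k)}{\partial(x_1,\dots,x_k)}$$
is the sum of $1$ and the principal minors of positive order of $(\partial\tilde v_i/\partial x_j)_{i,j\leq k}$. Each of these minors has the form $V'\cdot\nabla\tilde v_i$ for a cofactor field $V'$, and $|V'|\lesssim1+\omega_k$ by Remark \ref{r:minors}. Integrating by parts and using \eqref{e:omega}, we obtain
$$\int\chi\,\widetilde J=1+O(sL)=1+o(1).$$
On the other hand, $\widetilde J=V_{k+1}$ on $I_s$, $|\widetilde J|\lesssim1+\omega_k$ on $S_s$, and $\widetilde J=1$ on the rest of $Q$. Since $|Q\setminus I_s|=o(1)$, it follows that
\begin{equation}\label{e:second}
\int_{I_s}\chi\,V_{k+1}=1+O\left(\int_{S_s}\omega_k\right)+o(1).
\end{equation}
Comparing \eqref{e:first} and \eqref{e:second} proves \eqref{e:shell}.

\medskip\noindent\textsc{Step 3.} Take $s=\delta^{1/20}(2\alpha)^{-q}$ for each integer $0\leq q\leq L/(20\log2\alpha)$. The corresponding sets $S_s$ are pairwise disjoint. By \eqref{e:shell} and \eqref{e:omega},
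$$\frac{L}{\log2\alpha}\lesssim\delta^{3/20}+\frac{\delta^kL}{\pi_k}.$$
The left side is $\gtrsim1$, because $\alpha\leq\delta^{-1}$. Hence the term $\delta^{3/20}$ can be absorbed, and $\pi_k\lesssim\delta^k\log2\alpha$. \qed

\part{Hausdorff measures of images}

In this part of the paper, we prove Theorems \ref{thm:A} and \ref{thm:B}. Given an $m$-gauge $h$, we write
$$\theta(r):=r/h(r)^{1/m}.$$
The function $\theta$ is nondecreasing, so \eqref{e:dini} is equivalent to $\sum_j\theta(2^{-j})^k=\infty$, and also to $\sum_j\theta(2^{-3j})^k=\infty$.

\section{Summing over scales (Proof of Theorem \ref{thm:A})}

We may assume that $n\geq m$. Since $h(Cr)\leq C^mh(r)$ for $C\geq1$, we may also assume that $f$ is $1$-Lipschitz. Repeated reflection in the faces of $Q$ extends $f$ to a $1$-Lipschitz map of rank at most $k$ on $\RR^m$.

Suppose for contradiction that $\Haus^h(f(Q))>0$. By Frostman's lemma (see \cite[Lemma 3.1.1]{BP}), there is a probability measure $\nu$ on $f(Q)$ with $\nu(B(y,r))\lesssim h(r)$ for all $y$ and $r$. In this section, implicit constants may depend on $f$, $h$, and $\nu$. Because $\theta$ is nondecreasing,
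\begin{equation}\label{e:frostman}
\nu(B(y,r))\lesssim\big(r/\theta(2^{-3j})\big)^m\quad\text{for all }j\geq1\text{ and }r\geq2^{-3j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A} when $k\geq2$]
Put $\tau_j:=\min\{\theta(2^{-3j}),j^{-1/k}\}$. By Cauchy's condensation test, $\sum_j\tau_j^k=\infty$. Let $\mathcal J:=\{j\geq j_0:\tau_j\geq1/j\}$, where $j_0$ is large. Since $k\geq2$,
\begin{equation}\label{e:diverge}
\sum_{j\in\mathcal J}\tau_j^k=\infty.
\end{equation}
Let $b_j:=\lceil4(m+2)\log_2j\rceil$. Choose a probability measure $\mu$ on $Q$ with $f_*\mu=\nu$. Let $\mathcal D_j$, $j\geq 0$, be nested partitions of $Q$ into dyadic cubes of side length $2^{-j}$. For $x\in P\in\mathcal D_j$, put $D_j(x)=D(P):=\mu(P)/|P|$. By \eqref{e:frostman},
\begin{equation}\label{e:density}
D_i\lesssim\tau_j^{-m}\quad\text{whenever }i\leq3j.
\end{equation}

\medskip\noindent\textsc{Step 1.} We first discard some cubes. Write $Z_i:=Z_i(f)$. For $j\in\mathcal J$, call a cube $P\in\mathcal D_j$ \emph{active} if $D(P)\geq1/4$ and $P\cap Z_{j-b_j}=\emptyset$. The cubes with $D(P)<1/4$ have total $\mu$ measure at most $1/4$. The set $\Sigma_{j-b_j}$ is covered by $O(2^{jm-b_j})$ balls of radius $2^{-j}$. Hence the images of the cubes that meet $Z_{j-b_j}$ are covered by the same number of balls of radius $O(2^{-j})$. By \eqref{e:frostman}, these cubes have total $\mu$ measure $O(j^m2^{-b_j})\leq1/4$. Thus, the active cubes in $\mathcal D_j$ have total $\mu$ measure at least $1/2$.

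For an active cube $P\in\mathcal D_j$, define
$$\delta_P:=c\,\tau_j\,D(P)^{1/(2m)},$$
where the small constant $c>0$ is chosen in \textsc{Step 3}, independently of $j_0$. By \eqref{e:density}, we have $c/(2j)\leq\delta_P\lesssim j^{-1/(2k)}$. If $j_0$ is large enough, then
$$\delta_P<\delta_0,\qquad2^{-b_j}\leq\delta_P^{3(m+2)},\qquad\text{and}\qquad\log(1/\delta_P)\gtrsim b_j.$$
Let $f_P(x):=2^jf(x_P+2^{-j}x)$, where $x_P$ is the lower corner of $P$. Call $P$ \emph{quiet} if $f_P$ satisfies \eqref{e:quiet} with $\delta=\delta_P$ and $b=b_j$, and call $P$ \emph{noisy} otherwise. To contradict \eqref{e:diverge}, it suffices to prove that
\begin{equation}\label{e:goal}
\sum_{j\in\mathcal J}\ \sum_{P\in\mathcal D_j\text{ noisy}}\tau_j^k\,\mu(P)<\infty\qquad\text{and}\qquad\sum_{j\in\mathcal J}\ \sum_{P\in\mathcal D_j\text{ quiet}}\tau_j^k\,\mu(P)<\infty.
\end{equation}

\medskip\noindent\textsc{Step 2.} To treat the noisy cubes, define nonnegative functions on $Q$ by
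$$u_i:=\EE_i\big(|\EE_{i+1}Df|^{3/2}\big)-|\EE_iDf|^{3/2}+\mathbf 1_{Z_{i+1}\setminus Z_i}\qquad\text{and}\qquad S:=\sum_{i\geq0}u_i.$$
The indicator functions have sum at most $1$. The remaining terms sum to the increasing process in the Doob decomposition of the bounded submartingale $|\EE_iDf|^{3/2}$, which has finite moments of all orders (see \cite{Garsia}). Hence $S\in L^q(Q)$ for every $q<\infty$.

Let $P\in\mathcal D_j$ be noisy. Since $P$ misses $Z_{j-b_j}$, the left side of \eqref{e:quiet} for $f_P$ is at most the mean of $\sum_{|i-j|\leq b_j}u_i$ over $P$. This mean is therefore $\gtrsim b_j\tau_j^kD(P)^{k/(2m)}$. Writing $D^*:=\sup_jD_j$ and $\beta:=1-k/(2m)$, we obtain
$$\tau_j^k\,\mu(P)\lesssim\frac{D(P)^\beta}{b_j}\int_P\sum_{|i-j|\leq b_j}u_i\leq\frac1{b_j}\int_P(D^*)^\beta\sum_{|i-j|\leq b_j}u_i.$$
For each $i$, the sum of $1/b_j$ over all $j$ with $|i-j|\leq b_j$ is $O(1)$. Thus, the first sum in \eqref{e:goal} is $O(\int_Q(D^*)^\beta S)$. The dyadic maximal function $D^*$ belongs to weak $L^1$, so $(D^*)^q$ is integrable for every $q<1$. Since $\beta<1$, H\"older's inequality shows that $\int_Q(D^*)^\beta S<\infty$.

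\medskip\noindent\textsc{Step 3.} Let $P\in\mathcal D_j$ be quiet, and apply Proposition \ref{p:local} to $f_P$. Let $G_P$ be the union of the cubes of $\mathcal D_{j+b_j}$ in $P$ that meet the rescaled copy of $G$. Then $|G_P|\geq\kappa|P|$, and $f(G_P)$ is covered by $N$ balls of radius $(1+\sqrt m)2^{-j}r\geq2^{-3j}$. By \eqref{e:frostman},
$$\mu(G_P)\lesssim N(2^{-j}r/\tau_j)^m\lesssim(\delta_P/\tau_j)^m|P|=c^mD(P)^{1/2}|P|\leq2c^m\mu(P).$$
We choose $c$ so small that $\mu(G_P)\leq(\kappa/2)\mu(P)$.

Consider the entropies $\mathcal E_i:=\int_QD_i\log D_i$, which are nonnegative and nondecreasing in $i$. The difference $\mathcal E_{j+b_j}-\mathcal E_j$ equals $\sum_{P\in\mathcal D_j}\mu(P)K_P$, where $K_P\geq0$ is the relative entropy of $\mu|_P/\mu(P)$ with respect to normalized Lebesgue measure on $P$, computed on the partition $\mathcal D_{j+b_j}$. When $P$ is quiet, these two probability measures differ by at least $\kappa/2$ on $G_P$, so $K_P\geq\kappa^2/2$ by Pinsker's inequality. Hence
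$$\sum_{P\in\mathcal D_j\text{ quiet}}\mu(P)\lesssim\mathcal E_{j+b_j}-\mathcal E_j.$$
Sum this over $j\in\mathcal J\cap[2^l,2^{l+1})$. Each increment $\mathcal E_{i+1}-\mathcal E_i$ is counted $O(l)$ times, and $\mathcal E_{j+b_j}\lesssim l$ for these $j$ by \eqref{e:density}. Since $\tau_j^k\leq2^{-l}$, the second sum in \eqref{e:goal} is $O(\sum_ll^22^{-l})$, which is finite.
\end{proof}

The estimates of Part I require $k\geq2$. For maps of rank one, we use Theorem \ref{t:tree} instead.

\begin{proof}[Proof of Theorem \ref{thm:A} when $k=1$]
Write $f=\phi\circ p$ as in Theorem \ref{t:tree}, with $T=p(Q)$. Let $\lambda$ be the image of Lebesgue measure under $p$, and let $\mu$ be a probability measure on $T$ with $\phi_*\mu=\nu$. Choose a root $o\in T$ such that every component of $T\setminus\{o\}$ has $\lambda$ measure at most $1/2$. For $z\in T$, let $T_z$ be the set of points $z'$ such that $z\in[o,z']$. Let $\ell$ be length measure on the union of the open arcs $(o,z)$, which is a countable union of such arcs.

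Let $I\subseteq(o,z)$ be an open arc, and let $u(x)$ be the distance from $o$ to the point of $\overline I$ nearest to $p(x)$. The function $u$ is Lipschitz, $\nabla u=0$ almost everywhere outside $p^{-1}(I)$, and the superlevel sets of $u$ are the sets $p^{-1}(T_{z'})$ with $z'\in \overline I$. The coarea formula and the relative isoperimetric inequality in $Q$ give $\int_I\lambda(T_{z'})^{1-1/m}\,d\ell(z')\lesssim\lambda(I)$. Thus, $\lambda(T_z)^{1-1/m}\,d\ell(z)\lesssim d\lambda(z)$ as measures. Note that $\lambda(T_z)>0$ for $\ell$-a.e.~$z$, because $T_z$ has nonempty interior. Any two of the sets $T_z$ are nested or disjoint, so the function $\mu(T_z)/\lambda(T_z)$, restricted to the open arcs, belongs to weak $L^1(\lambda)$. Therefore,
\begin{equation}\label{e:branched}
\int\mu(T_z)^{1-1/m}\,d\ell(z)<\infty.
\end{equation}

The set $T^j:=\{z:\mu(T_z)\geq2^{-jm}\}$ is connected and contains $o$. By \eqref{e:branched}, the numbers $a_j:=2^{-j(m-1)}\ell(T^j)$ are summable, and hence so are the numbers $\varepsilon_j:=j^{-2}+\sum_{i\geq j}2^{j-i}a_i$. By Tonelli's theorem,
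$$\int\dist(z,T^j)\,d\mu(z)=\int_{T\setminus T^j}\mu(T_z)\,d\ell(z)\lesssim\sum_{i>j}2^{-im}\ell(T^i)\leq2^{-j}\varepsilon_j.$$
So half of the mass of $\mu$ lies within $O(2^{-j}\varepsilon_j)$ of $T^j$. Being connected and of length at most $2^{j(m-1)}\varepsilon_j$, the set $T^j$ is covered by $O(2^{jm})$ balls of radius $2^{-j}\varepsilon_j\geq2^{-3j}$. Applying $\phi$ and \eqref{e:frostman}, we get
$$1\lesssim2^{jm}\big(2^{-j}\varepsilon_j/\theta(2^{-3j})\big)^m.$$
Hence $\theta(2^{-3j})\lesssim\varepsilon_j$, which contradicts \eqref{e:dini}.
\end{proof}

\section{Building large images of low rank (Proof of Theorem \ref{thm:B})}

In this section, $1\leq k<m$, distances are measured in the supremum norm, and implicit constants depend only on $m$. We write $c_P$ for the center of a cube $P$. The building block in the next lemma spreads most of the cube over a fine grid, while discarding only a proportion $O(w^k)$ of the volume at each intermediate scale.

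\begin{lemma}[building block]\label{l:block}
Let $0<w<1/100$ and let $J\geq1$ be an integer. There exist a smooth map $F:\RR^m\to[-\frac12,\frac12]^m$ supported in $(0,1)^m$, a family $\mathcal G$ of dyadic subcubes of $Q$ of side length $2^{-J}$, and closed concentric cubes $P^*$ in the interiors of the cubes $P\in\mathcal G$ such that:
\begin{enumerate}
\item $|DF|\lesssim1/w$ and $\rank DF\leq k$ at every point;
\item $F=c_P-c_Q$ on $P^*$ for every $P\in\mathcal G$; and,
\item $\sum_{P\in\mathcal G}|P^*|\geq1-O(Jw^k+w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth nondecreasing function $s:\RR\to\RR$ such that $s(u+1)=s(u)+1$, $s=\frac12$ on $[w,1-w]$, and $|s'|\lesssim1/w$. Define staircase maps
$$S_j(x):=2^{-j}\big(s(2^jx_1),\dots,s(2^jx_m)\big)\qquad(0\leq j\leq J).$$
Let $\Pi_0:=\RR^m\setminus(0,1)^m$. For $i\geq1$, let $\Pi_i$ be the set of points with at least $k$ coordinates in $2^{-i}\ZZ$. For $1\leq j\leq J$, put
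$$K_j:=\bigcup_{i=0}^j\big\{x:\dist(x,\Pi_i)\leq w(6\cdot2^{-i}-4\cdot2^{-j})\big\}.$$
Choose smooth functions $\lambda_j:\RR^m\to[0,1]$ such that $\lambda_j=0$ near $K_j$, $\lambda_j(x)=1$ if $\dist(x,K_j)\geq w2^{-j}$, and $|\nabla\lambda_j|\lesssim2^j/w$. Since $K_{j+1}$ contains the $2w2^{-j}$ neighborhood of $K_j$, we have $\lambda_i=1$ near $\spt\lambda_j$ whenever $i<j$. Define
$$F:=\sum_{j=1}^J\lambda_j\,(S_j-S_{j-1}).$$

Fix $x$, and let $j$ be the largest index with $x\in\spt\lambda_j$. (If there is none, then $F$ vanishes near $x$.) Then $x\notin K_j$, and near $x$ we have $S_0=c_Q$ and
$$F=(1-\lambda_j)S_{j-1}+\lambda_jS_j-c_Q.$$
Hence $F(x)\in[-\frac12,\frac12]^m$ and $|DF(x)|\lesssim1/w$. Because $x\notin K_j$, at most $k-1$ coordinates of $x$ lie within $2w2^{-j}$ of $2^{-j}\ZZ$. Thus, the diagonal matrix $(1-\lambda_j)DS_{j-1}+\lambda_jDS_j$ has at most $k-1$ nonzero entries at $x$. The remaining term $(S_j-S_{j-1})\otimes\nabla\lambda_j$ in $DF$ has rank at most $1$. This proves (1).

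Let $X_i$ be the closed $6w2^{-i}$ neighborhood of $\Pi_i$. Outside $X_0\cup\dots\cup X_J$, we have $F=S_J-c_Q$. For a dyadic cube $P\subseteq Q$ of side length $2^{-J}$, put
$$\varepsilon_P:=2w+\sum_{i\leq J:\ X_i\cap P\neq\emptyset}\min\{1,14w2^{J-i}\}.$$
Let $\mathcal G$ consist of the cubes with $\varepsilon_P<1$, and let $P^*$ be the concentric cube of side length $(1-\varepsilon_P)2^{-J}$. The interior of $P$ misses $\Pi_0,\dots,\Pi_J$, so $P^*$ misses $X_0,\dots,X_J$. Also, $S_J=c_P$ on $P^*$. This proves (2).

The cubes that meet $X_0$ have total volume $O(w+2^{-J})$. For $i\geq1$, the cubes that meet $X_i$ have total volume $O((w+2^{i-J})^k)$. Therefore,
$$\sum_P\varepsilon_P|P|\lesssim w+\sum_{i=1}^J\big(w^k+w2^{(i-J)(k-1)}\big)\lesssim Jw^k+w,$$
which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Multiplying $h$ by a constant, we may assume that $\theta(1)\leq1$. By hypothesis, $\sum_j\theta(2^{-j})^k<\infty$.

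\medskip\noindent\textsc{Step 1.} We choose parameters. Put $a_l:=8^{-l}$ and $j_0:=0$. Let $j_{l+1}$ be the least integer $j>j_l$ with $\theta(2^{-j})\leq a_{l+1}$, and let $J_l:=j_{l+1}-j_l$. Since
$$(J_l-1)a_{l+1}^k\leq\sum_{j_l<j<j_{l+1}}\theta(2^{-j})^k,$$
the series $\sum_l(J_la_l^k+a_l)$ converges. Thus, we can choose $w_l\in(0,1/100)$ such that $a_l/w_l\to0$ and $\sum_l(J_lw_l^k+w_l)$ is as small as we wish. Let $F_l$ and $\mathcal G_l$ be given by Lemma \ref{l:block} with parameters $w_l$ and $J_l$.

\medskip\noindent\textsc{Step 2.} We define the map. For a cube $R$ of side length $\ell(R)$, let $\psi_R$ be the positive homothety that maps $Q$ onto $R$. Define
$$\mathcal R_0:=\{Q\}\qquad\text{and}\qquad\mathcal R_{l+1}:=\{\psi_R(P^*):R\in\mathcal R_l,\ P\in\mathcal G_l\}.$$
The cubes in $\mathcal R_l$ are pairwise disjoint and have side length at most $2^{-j_l}$. By Lemma \ref{l:block}(3), we can arrange that the compact, totally disconnected set $E:=\bigcap_l\bigcup_{R\in\mathcal R_l}R$ has measure at least $1/2$. Put
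$$f:=\sum_{l=0}^\infty f_l,\qquad\text{where}\quad f_l:=\sum_{R\in\mathcal R_l}a_l\,\ell(R)\,F_l\circ\psi_R^{-1}.$$
The map $f_l$ is supported in the cubes of $\mathcal R_l$ and is constant on each cube of $\mathcal R_{l+1}$. Hence at each point at most one of the derivatives $Df_l$ is nonzero. Since $\|Df_l\|_\infty\lesssim a_l/w_l\to0$, the series converges in $C^1$, and $\rank Df\leq k$ everywhere.

\medskip\noindent\textsc{Step 3.} We estimate the image. Let $x,y\in E$ be distinct, and let $l$ be the largest index such that some $R\in\mathcal R_l$ contains both points. Then $x\in\psi_R(P^*)$ and $y\in\psi_R(P'^*)$ for distinct $P,P'\in\mathcal G_l$. Let $d$ be the distance between $\psi_R(c_P)$ and $\psi_R(c_{P'})$. We have $d\geq2^{-J_l}\ell(R)$ and $d\geq|x-y|/2$. Moreover, $f_i(x)=f_i(y)$ for $i<l$, $|f_l(x)-f_l(y)|=a_ld$, and $|f_i(x)-f_i(y)|\leq a_id$ for $i>l$. Since $|x-y|\leq2^{-j_l}$, it follows that
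\begin{equation}\label{e:expand}
|f(x)-f(y)|\geq\tfrac67a_ld\geq\tfrac13\,\theta(|x-y|)\,|x-y|.
\end{equation}
Let $U\subseteq\RR^m$ have diameter at most $r$, where $0<r\leq1$. By \eqref{e:expand} and the monotonicity of $\theta$, the set $E\cap f^{-1}(U)$ has diameter at most $3r/\theta(r)$, and hence measure $O(h(r))$. Summing over a cover of $f(E)$, we conclude that $\Haus^h(f(E))\gtrsim|E|>0$.

Finally, $f$ is injective on $E$ by \eqref{e:expand}, so $f(E)$ has topological dimension zero. The rest of $f(Q)$ is covered by countably many homothetic copies of the compact sets $F_l(Q)$. These are $\Haus^{k+1}$ null by Theorem \ref{t:federer}, and thus have topological dimension at most $k$ \cite[Chapter VII]{HW}. By the countable sum theorem \cite[Theorem III 2]{HW}, the same is true of $f(Q)$.
\end{proof}

\appendix

\section{Topological dimension and rank}

The following fact is standard. We include the short proof.

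\begin{lemma}\label{l:top}
If $f:[0,1]^m\to\RR^n$ is Lipschitz and its image has topological dimension at most $k$, then $f$ has rank at most $k$.
\end{lemma}

\begin{proof}
Suppose that $f$ is differentiable at an interior point $x$ and $\rank Df(x)\geq k+1$. Then there exist a small $(k+1)$-dimensional disk $B$ centered at $x$ and a linear map $p:\RR^n\to\RR^{k+1}$ such that $p\circ f|_B$ omits $y:=p(f(x))$ on $\partial B$ and has degree $\pm1$ at $y$. Since $f(B)$ has dimension at most $k$, the restriction of $p$ to $f(B)$ can be uniformly approximated by continuous maps $p'$ that omit $y$; see \cite[Theorem VI 1]{HW}. When $p'$ is close to $p$, the map $p'\circ f|_B$ still has degree $\pm1$ at $y$, which is a contradiction.
\end{proof}

\end{document}
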